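\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\bd}{\partial\Lambda}
\newcommand{\Lmin}{\Lambda^{\min}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-rank graph algebras as Exel crossed products]{A short proof that the $C^*$-algebra of a higher-rank graph is an Exel crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe proved that the boundary paths of a finitely-aligned $k$-graph $\Lambda$ give a compactly-aligned product system $X$ with $\NO(X)\cong C^*(\Lambda)$. We give a short proof of this theorem in its full generality. A single two-term instance of Cuntz-Pimsner covariance turns the Cuntz-Krieger relations into identities between characteristic functions of cylinder sets, and one of those identities also gives compact alignment. As a by-product, the same two-term relation characterises the Cuntz-Nica-Pimsner covariant representations of $X$.
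\end{abstract}

\maketitle

\section{Introduction}

In \cite{e}, Exel realised the Cuntz-Krieger algebras as crossed products built from a shift map and a transfer operator. Brownlowe, Raeburn and Vittadello did the same for locally-finite directed graphs with no sources \cite{brv}. Brownlowe \cite{b} then treated all finitely-aligned $k$-graphs $\Lambda$. Here the shifts are only partially defined, and they act on the boundary-path space $\bd$. He assembled them into a product system $X$ of Hilbert $C_0(\bd)$-bimodules, took the crossed product to be the Cuntz-Nica-Pimsner algebra $\NO(X)$ of Sims and Yeend \cite{sy}, and proved that $\NO(X)\cong C^*(\Lambda)$.

Two parts of that proof are long. Compact alignment is proved in an appendix, by writing out a product of two rank-one operators as a sum of rank-one operators. The fourth Cuntz-Krieger relation is checked by finding combinatorial spanning families for all the ideals $I_n$ and modules $X_m\cdot I_{q-m}$ in the definition of Cuntz-Pimsner covariance, and then running an inclusion-exclusion argument adapted from \cite{sy}. Later work on crossed products of this kind includes that of Kwa\'sniewski on directed graphs \cite{kw}, and that of Armstrong and Brownlowe on proper source-free topological $k$-graphs \cite{ab}. Neither covers general finitely-aligned $k$-graphs, for which the left actions need be neither injective nor compact. We know of no earlier simplification of \cite{b} in that generality.

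We show that both computations can be dropped. The characteristic function of the cylinder set of a path $\lambda$ can be viewed as a projection $p_\lambda\in C_0(\bd)$, or as a vector $\xi_\lambda\in X_{d(\lambda)}$. The left action of $p_\lambda$ on $X_{d(\lambda)}$ is the rank-one operator $\Theta_{\xi_\lambda,\xi_\lambda}$. Since $p_\lambda p_\mu$ is a finite sum of projections $p_\nu$ with $d(\nu)=d(\lambda)\vee d(\mu)$, compact alignment follows at once. We then show that every Cuntz-Pimsner covariant representation $\psi$ satisfies
\[
\psi(\xi_\lambda)\psi(\xi_\lambda)^*=\psi(p_\lambda).
\]
This relation lets us check the Cuntz-Krieger relations in the commutative algebra $C_0(\bd)$, and it also gives surjectivity. We need no spanning families for the $I_n$, no inclusion-exclusion, and no appeal to Nica covariance.

The product system and the Cuntz-Krieger family are Brownlowe's, and we prove injectivity as he does, from the two general theorems recalled as Theorems~\ref{giut} and~\ref{syinj}. Our only other input is the basic topology of $\bd$ from \cite{fmy}; no result of \cite{b} is used. The formula for $\Theta_{\xi_\lambda,\xi_\lambda}$ is not new: it occurs in the proof of \cite[Lemma~4.4]{b}, and a version of it is used for locally-finite graphs in \cite{brv}. The vanishing argument in Proposition~\ref{key} is close to \cite[Lemma~3.2]{sy} and \cite[Lemma~3.1]{clsv}. Our contribution is to make the whole proof rest on these two observations.

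Section~\ref{prelim} fixes notation and states the results we quote. In Section~\ref{system} we construct $X$ and show that it is compactly aligned, and in Section~\ref{cnp} we prove the isomorphism theorem. In Section~\ref{crossed} we return to crossed products, and obtain a simple presentation of $\NO(X)$.

\section{Preliminaries}\label{prelim}

\subsection{$k$-graphs and their boundary paths}

A \emph{$k$-graph} \cite{kp} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, there is exactly one factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\Lambda^n:=d^{-1}(n)$, identify $\Lambda^0$ with the objects, and put $v\Lambda:=r^{-1}(v)$. Throughout, $\Lambda$ is \emph{finitely aligned}, meaning that all the sets
\[
\Lmin(\lambda,\mu):=\{(\alpha,\beta):\lambda\alpha=\mu\beta\in\Lambda^{d(\lambda)\vee d(\mu)}\}
\]
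are finite. We call $E\subseteq v\Lambda$ \emph{exhaustive} if each $\mu\in v\Lambda$ has $\Lmin(\lambda,\mu)\neq\emptyset$ for some $\lambda\in E$.

A \emph{Cuntz-Krieger $\Lambda$-family} consists of partial isometries $\{t_\lambda:\lambda\in\Lambda\}$ such that
\begin{itemize}
\item[(CK1)] the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(CK2)] $t_\lambda t_\mu=t_{\lambda\mu}$ if $s(\lambda)=r(\mu)$;
\item[(CK3)] $t_\lambda^*t_\mu=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}t_\alpha t_\beta^*$ for all $\lambda,\mu$; and
\item[(CK4)] $\prod_{\lambda\in E}(t_v-t_\lambda t_\lambda^*)=0$ for all finite exhaustive $E\subseteq v\Lambda$.
\end{itemize}
The algebra $C^*(\Lambda)$ is generated by a universal such family $\{s_\lambda\}$.

\begin{thm}[{\cite[Theorem~4.2]{rsy}}]\label{giut}
Let $\pi:C^*(\Lambda)\to B$ be a homomorphism with $\pi(s_v)\neq0$ for all $v\in\Lambda^0$. If there is a strongly continuous action $\gamma$ of $\T^k$ on $B$ with $\gamma_z(\pi(s_\lambda))=z^{d(\lambda)}\pi(s_\lambda)$ for all $z$ and $\lambda$, then $\pi$ is injective.
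\end{thm}

For $m\in(\N\cup\{\infty\})^k$, let $\Omega_{k,m}$ be the $k$-graph of pairs $(p,q)\in\N^k\times\N^k$ with $p\le q\le m$, where $(p,q)(q,l)=(p,l)$ and $d(p,q)=q-p$. For a degree-preserving functor $x:\Omega_{k,m}\to\Lambda$ we put $d(x):=m$ and $r(x):=x(0,0)$. Such an $x$ is a \emph{boundary path} if, for each $n\in\N^k$ with $n\le d(x)$, every finite exhaustive subset of $x(n,n)\Lambda$ contains a path of the form $x(n,q)$. The boundary paths form the set $\bd$. We write
\[
\bd^{\ge n}:=\{x\in\bd:d(x)\ge n\},\qquad
D_\lambda:=\{x\in\bd^{\ge d(\lambda)}:x(0,d(\lambda))=\lambda\},
\]
and define the shift $\sigma_n$ on $\bd^{\ge n}$ by $\sigma_n(x)(p,q):=x(p+n,q+n)$. We quote the following from \cite[Section~5]{fmy}; see in particular Lemmas~5.13 and~5.15 there.
\begin{itemize}
\item[(B1)] The sets $D_\lambda\setminus\bigcup_{\nu\in F}D_{\lambda\nu}$, for $\lambda\in\Lambda$ and finite $F\subseteq s(\lambda)\Lambda$, form a basis of compact open sets for a Hausdorff topology on $\bd$.
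\item[(B2)] The shift $\sigma_{d(\lambda)}$ is a bijection of $D_\lambda$ onto $D_{s(\lambda)}$, with inverse $y\mapsto\lambda y$.
\item[(B3)] $D_v\neq\emptyset$ for every $v\in\Lambda^0$.
\end{itemize}

Let $A:=C_0(\bd)$, and let $p_\lambda\in A$ be the characteristic function of $D_\lambda$. The $p_\lambda$ separate points by (B1), and $p_{r(x)}(x)=1$ for all $x$. So they generate $A$, by the Stone-Weierstrass theorem. They satisfy
\begin{align}
p_\lambda p_\mu&=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}p_{\lambda\alpha},\label{meet}\\
\prod_{\lambda\in E}(p_v-p_\lambda)&=0\quad\text{for finite exhaustive $E\subseteq v\Lambda$.}\label{cover}
\end{align}
Indeed, $x\in D_\lambda\cap D_\mu$ if and only if $d(x)\ge d(\lambda)\vee d(\mu)$ and $x(0,d(\lambda)\vee d(\mu))=\lambda\alpha$ for a necessarily unique $(\alpha,\beta)\in\Lmin(\lambda,\mu)$. This is \eqref{meet}. The case $n=0$ of the definition of a boundary path says that $D_v=\bigcup_{\lambda\in E}D_\lambda$, which is \eqref{cover}.

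\subsection{Product systems and Cuntz-Nica-Pimsner covariance}

We specialise the definitions of \cite{f,sy} to $\N^k$. A \emph{product system} is a semigroup $X=\bigsqcup_{n\in\N^k}X_n$ of Hilbert $A$-bimodules with $X_0=A$, in which multiplication by $X_0$ gives the module actions, and multiplication induces isomorphisms $X_m\otimes_AX_n\cong X_{m+n}$ for $m,n\ne0$. We write $\phi_n:A\to\LL(X_n)$ for the left action. The operators $\Theta_{\xi,\eta}:\zeta\mapsto\xi\cdot\langle\eta,\zeta\rangle$ span a dense subspace of the ideal $\KK(X_n)$ of $\LL(X_n)$.

For $0\neq n\le m$, the homomorphism $\iota_n^m:\LL(X_n)\to\LL(X_m)$ is given by $\iota_n^m(S)(\xi\eta)=(S\xi)\eta$ for $\xi\in X_n$ and $\eta\in X_{m-n}$. On $\KK(X_0)=\phi_0(A)$ one sets $\iota_0^m(\phi_0(a)):=\phi_m(a)$, and for $n\not\le m$ one sets $\iota_n^m:=0$. Thus for every $a\in A$,
\begin{equation}\label{iotaphi}
\iota_n^m(\phi_n(a))=\phi_m(a)\quad\text{whenever }n\le m.
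\end{equation}
We say $X$ is \emph{compactly aligned} if $\iota_m^{m\vee n}(S)\iota_n^{m\vee n}(T)\in\KK(X_{m\vee n})$ for all $S\in\KK(X_m)$ and $T\in\KK(X_n)$.

A \emph{representation} of $X$ in a $C^*$-algebra $B$ is a multiplicative map $\psi:X\to B$ which is linear on each $X_n$, is a homomorphism on $A$, and satisfies $\psi(\xi)^*\psi(\eta)=\psi(\langle\xi,\eta\rangle)$ for $\xi,\eta\in X_n$. It induces homomorphisms $\psi^{(n)}:\KK(X_n)\to B$ with $\psi^{(n)}(\Theta_{\xi,\eta})=\psi(\xi)\psi(\eta)^*$. For compactly-aligned $X$, we say $\psi$ is \emph{Nica covariant} if
\[
\psi^{(m)}(S)\psi^{(n)}(T)=\psi^{(m\vee n)}\big(\iota_m^{m\vee n}(S)\iota_n^{m\vee n}(T)\big)
\]
for all $S\in\KK(X_m)$ and $T\in\KK(X_n)$.

Put $I_0:=A$ and $I_n:=\bigcap_{0<l\le n}\ker\phi_l$ for $n\neq0$. Let
\[
\widetilde X_q:=\bigoplus_{m\le q}X_m\cdot I_{q-m},
\]
and let $\widetilde\iota_n^{\,q}(T)$ be the operator on $\widetilde X_q$ which acts on the $m$th summand as $\iota_n^m(T)$. We say $\psi$ is \emph{Cuntz-Pimsner covariant} if $\sum_n\psi^{(n)}(T_n)=0$ for every finite family of operators $T_n\in\KK(X_n)$ such that $\sum_n\widetilde\iota_n^{\,q}(T_n)=0$ for all sufficiently large $q\in\N^k$. It is \emph{Cuntz-Nica-Pimsner covariant} if it satisfies both covariance conditions.

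\begin{thm}[{\cite[Proposition~3.12 and Theorem~4.1]{sy}}]\label{syinj}
Let $X$ be a compactly-aligned product system over $\N^k$. There is a $C^*$-algebra $\NO(X)$ generated by a universal Cuntz-Nica-Pimsner covariant representation $j_X$, and $j_X$ is injective on $A$.
\end{thm}

The standing hypothesis in \cite{sy} that $A$ acts faithfully on each $\widetilde X_q$ is shown there to be automatic when nonempty bounded subsets of the semigroup have maximal elements, as they do in $\N^k$.

\section{The boundary-path product system}\label{system}

The set $\bd^{\ge n}$ is the disjoint union of the compact open sets $D_\lambda$, $\lambda\in\Lambda^n$. For such $\lambda$, and $\mu\in s(\lambda)\Lambda$, the preimage of $D_\mu$ under $\sigma_n:D_\lambda\to D_{s(\lambda)}$ is the clopen set $D_{\lambda\mu}$. By (B1) and (B2), this map is therefore a continuous bijection of compact Hausdorff spaces, and so a homeomorphism.

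For $f,g\in C_c(\bd^{\ge n})$ and $a,b\in A$, define
\[
(a\cdot f\cdot b)(x):=a(x)f(x)b(\sigma_n(x)),\qquad
\langle f,g\rangle(y):=\sum_{\sigma_n(x)=y}\overline{f(x)}g(x).
\]
The support of $f$ meets only finitely many $D_\lambda$ with $\lambda\in\Lambda^n$, and each of these contributes a continuous function supported in $D_{s(\lambda)}$ to the sum. So $\langle f,g\rangle\in A$. Completing gives a Hilbert $A$-bimodule $X_n$, with $X_0=A$. This is the bimodule used in \cite[Section~3]{b}, and is an instance of Katsura's construction \cite{k}.

\begin{prop}\label{ps}
The formula
\[
(fg)(x):=f(x)g(\sigma_m(x))\qquad\big(f\in C_c(\bd^{\ge m}),\ g\in C_c(\bd^{\ge n}),\ x\in\bd^{\ge m+n}\big)
\]
makes $X:=\bigsqcup_nX_n$ a compactly-aligned product system over $\N^k$.
\end{prop}

The proof uses one lemma. We write $\xi_\lambda$ for the characteristic function of $D_\lambda$ regarded as an element of $X_{d(\lambda)}$, and keep $p_\lambda$ for the same function regarded as an element of $A$. For a vertex $v$ we have $\xi_v=p_v$.

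\begin{lemma}\label{rankone}
For $\lambda\in\Lambda^n$ we have $\langle\xi_\lambda,\xi_\lambda\rangle=p_{s(\lambda)}$ and
\begin{equation}\label{theta}
\Theta_{\xi_\lambda,\xi_\lambda}=\phi_n(p_\lambda).
\end{equation}
The elements $\xi_\lambda\cdot a$, for $\lambda\in\Lambda^n$ and $a\in A$, span a dense subspace of $X_n$.
\end{lemma}

\begin{proof}
Let $f\in C_c(\bd^{\ge n})$. By (B2), $\langle\xi_\lambda,f\rangle(y)$ equals $f(\lambda y)$ for $y\in D_{s(\lambda)}$, and is zero otherwise. Hence $\langle\xi_\lambda,\xi_\lambda\rangle=p_{s(\lambda)}$ and $\xi_\lambda\cdot\langle\xi_\lambda,f\rangle=p_\lambda\cdot f$, which gives \eqref{theta}. Summing over the finitely many $\lambda\in\Lambda^n$ for which $D_\lambda$ meets $\supp f$ gives $f=\sum_\lambda\xi_\lambda\cdot\langle\xi_\lambda,f\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ps}]
The function $fg$ is continuous on $\bd^{\ge m+n}$, and vanishes off the compact subset $\supp f\cap\sigma_m^{-1}(\supp g)$. The multiplication is bilinear, is associative because $\sigma_n\circ\sigma_m=\sigma_{m+n}$, and gives the module actions when $m$ or $n$ is zero. Summing over a fibre of $\sigma_{m+n}$ in two stages gives
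\begin{align*}
\langle fg,f'g'\rangle(y)
&=\sum_{\sigma_n(w)=y}\overline{g(w)}\Big(\sum_{\sigma_m(x)=w}\overline{f(x)}f'(x)\Big)g'(w)\\
&=\big\langle g,\langle f,f'\rangle\cdot g'\big\rangle(y).
\end{align*}
So multiplication extends to the completions, and induces inner-product preserving bimodule maps $X_m\otimes_AX_n\to X_{m+n}$. Every path in $\Lambda^{m+n}$ is a product $\mu\nu$ with $\mu\in\Lambda^m$ and $\nu\in\Lambda^n$, and $\xi_\mu\xi_\nu=\xi_{\mu\nu}$. So these maps are onto by Lemma~\ref{rankone}, and $X$ is a product system.

For compact alignment, fix $m,n$ and put $q:=m\vee n$. By Lemma~\ref{rankone}, linearity and continuity, it is enough to consider $S=\Theta_{\eta,\xi_\lambda\cdot a}$ and $T=\Theta_{\xi_\mu\cdot b,\zeta}$ with $\lambda\in\Lambda^m$ and $\mu\in\Lambda^n$. Then $S=S\phi_m(p_\lambda)$ and $T=\phi_n(p_\mu)T$, so \eqref{iotaphi} gives
\[
\iota_m^q(S)\,\iota_n^q(T)=\iota_m^q(S)\,\phi_q(p_\lambda p_\mu)\,\iota_n^q(T).
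\]
By \eqref{meet} and \eqref{theta}, the middle factor is the finite sum of the operators $\Theta_{\xi_{\lambda\alpha},\xi_{\lambda\alpha}}$ over $(\alpha,\beta)\in\Lmin(\lambda,\mu)$. So the product lies in the ideal $\KK(X_q)$.
\end{proof}

\section{The Cuntz-Nica-Pimsner algebra of $X$}\label{cnp}

We now come to Brownlowe's theorem \cite[Theorem~4.1]{b}.

\begin{thm}\label{main}
Let $\Lambda$ be a finitely-aligned $k$-graph, and let $X$ be its boundary-path product system. Then $s_\lambda\mapsto j_X(\xi_\lambda)$ extends to an isomorphism $\pi:C^*(\Lambda)\to\NO(X)$.
\end{thm}

We first extract one relation from Cuntz-Pimsner covariance. We then show that this relation alone produces a generating Cuntz-Krieger family.

\begin{prop}\label{key}
Every Cuntz-Pimsner covariant representation $\psi$ of $X$ satisfies
\begin{equation}\label{star}
\psi(\xi_\lambda)\psi(\xi_\lambda)^*=\psi(p_\lambda)\quad\text{for all }\lambda\in\Lambda.
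\end{equation}
\end{prop}

\begin{proof}
Let $n:=d(\lambda)$. If $n=0$, then both sides are the projection $\psi(p_\lambda)$, so assume $n\neq0$. Put
\[
T_0:=\Theta_{p_\lambda,p_\lambda}=\phi_0(p_\lambda)\in\KK(X_0),\qquad
T_n:=\Theta_{\xi_\lambda,\xi_\lambda}=\phi_n(p_\lambda)\in\KK(X_n).
\]
Equation \eqref{star} says that $\psi^{(n)}(T_n)=\psi^{(0)}(T_0)$. So it suffices to show that $\widetilde\iota_n^{\,q}(T_n)=\widetilde\iota_0^{\,q}(T_0)$ for all $q\ge n$.

Consider a summand $X_m\cdot I_{q-m}$ of $\widetilde X_q$. If $m\ge n$, then both operators act on it as $\phi_m(p_\lambda)$, by \eqref{iotaphi}. If $m\not\ge n$, then the first acts as $0$ and the second as $\phi_m(p_\lambda)$. So in this case we must show that $p_\lambda\cdot f\cdot a=0$ for all $f\in C_c(\bd^{\ge m})$ and $a\in I_{q-m}$.

Put $l:=(m\vee n)-m$. Then $0<l\le q-m$, so $\phi_l(a)=0$. In particular $a\cdot\xi_\nu=0$ for all $\nu\in\Lambda^l$; that is, $a$ vanishes on $\bd^{\ge l}$. If $x\in\bd^{\ge m}$ and $p_\lambda(x)\neq0$, then $d(x)\ge m\vee n$, and so $\sigma_m(x)\in\bd^{\ge l}$. Hence
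\[
(p_\lambda\cdot f\cdot a)(x)=p_\lambda(x)f(x)a(\sigma_m(x))=0\quad\text{for all }x\in\bd^{\ge m}.\qedhere
\]
\end{proof}

\begin{prop}\label{ck}
Let $\psi$ be a representation of $X$ satisfying \eqref{star}. Then the elements $t_\lambda:=\psi(\xi_\lambda)$ form a Cuntz-Krieger $\Lambda$-family, and they generate the same $C^*$-algebra as $\psi(X)$.
\end{prop}

\begin{proof}
The $t_v=\psi(p_v)$ are mutually orthogonal projections, which is (CK1). By Lemma~\ref{rankone} we have $t_\lambda^*t_\lambda=t_{s(\lambda)}$, so each $t_\lambda$ is a partial isometry. Relation (CK2) holds because $\xi_\lambda\xi_\mu=\xi_{\lambda\mu}$. For (CK3), we use \eqref{star} and \eqref{meet}, and sum over $(\alpha,\beta)\in\Lmin(\lambda,\mu)$:
\[
t_\lambda^*t_\mu
=t_\lambda^*\,\psi(p_\lambda p_\mu)\,t_\mu
=\sum t_\lambda^*\,t_{\lambda\alpha}t_{\mu\beta}^*\,t_\mu
=\sum t_\alpha t_\beta^*.
\]
Relation (CK4) is the image of \eqref{cover} under $\psi$.

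By \eqref{star}, the $C^*$-algebra generated by the $t_\lambda$ contains each $\psi(p_\lambda)$, and hence contains $\psi(A)$. So it contains each $\psi(\xi_\lambda\cdot a)=t_\lambda\psi(a)$, and hence all of $\psi(X)$ by Lemma~\ref{rankone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{key} and~\ref{ck}, applied to $j_X$, give a surjective homomorphism $\pi:C^*(\Lambda)\to\NO(X)$ with $\pi(s_\lambda)=j_X(\xi_\lambda)$. By (B3) and Theorem~\ref{syinj}, each $\pi(s_v)=j_X(p_v)$ is nonzero.

For $z\in\T^k$, multiplying $j_X$ by $z^n$ on each $X_n$ gives a representation with the same maps $j_X^{(n)}$, which is therefore Cuntz-Nica-Pimsner covariant. The universal property then gives an action $\gamma$ of $\T^k$ on $\NO(X)$ with $\gamma_z(j_X(\xi))=z^nj_X(\xi)$ for $\xi\in X_n$. It is strongly continuous because $z\mapsto\gamma_z(c)$ is continuous for $c$ in the dense $*$-algebra generated by $j_X(X)$. So $\pi$ is injective by Theorem~\ref{giut}.
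\end{proof}

\section{Connections to crossed products}\label{crossed}

The operations on $X_n$ can be written as $f\cdot a=f\alpha_n(a)$ and $\langle f,g\rangle=L_n(\overline fg)$, where $\alpha_n(a):=a\circ\sigma_n$ and $L_n(f)(y):=\sum_{\sigma_n(x)=y}f(x)$. This is Exel's recipe for building a bimodule from an endomorphism and a transfer operator, applied to partially-defined maps. Accordingly, $C_0(\bd)\rtimes_{\alpha,L}\N^k$ is defined in \cite[Section~5]{b} to be $\NO(X)$, and Theorem~\ref{main} says that this crossed product is $C^*(\Lambda)$.

The crossed products of \cite{e,er} are instead defined by identifying certain coefficients with the compact operators by which they act. Our proof shows that $\NO(X)$ has a presentation of this kind too. We regard $C_0(\bd^{\ge n})$ as an ideal of $A$. It is the closed span of the elements $p_\lambda a$ with $\lambda\in\Lambda^n$ and $a\in A$, so by \eqref{theta} it acts on $X_n$ by compact operators.

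\begin{cor}
For a representation $\psi$ of $X$ in a $C^*$-algebra $B$, the following are equivalent:
\begin{enumerate}
\item $\psi$ is Cuntz-Nica-Pimsner covariant;
\item $\psi$ is Cuntz-Pimsner covariant;
\item $\psi$ satisfies \eqref{star};
\item $\psi^{(n)}(\phi_n(a))=\psi(a)$ for all $n\in\N^k$ and $a\in C_0(\bd^{\ge n})$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{key}. For $\lambda\in\Lambda^n$ and $a\in A$, Equation~\eqref{theta} gives $\psi^{(n)}(\phi_n(p_\lambda a))=\psi(\xi_\lambda)\psi(\xi_\lambda)^*\psi(a)$. So (3) and (4) are equivalent.

Suppose (3) holds. Proposition~\ref{ck} and Theorem~\ref{main} give a homomorphism $\rho:\NO(X)\to B$ with $\rho(j_X(\xi_\lambda))=\psi(\xi_\lambda)$ for all $\lambda$. The representations $\rho\circ j_X$ and $\psi$ both satisfy \eqref{star}, so they agree on each $p_\lambda$. Hence they agree on $A$, and then on $X$ by Lemma~\ref{rankone}. Since $\rho\circ j_X$ is Cuntz-Nica-Pimsner covariant, (1) follows.
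\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} B. Armstrong and N. Brownlowe, \emph{Product-system models for twisted $C^*$-algebras of topological higher-rank graphs}, J. Math. Anal. Appl. \textbf{466} (2018), 1443--1475.

\bibitem{b} N. Brownlowe, \emph{Realising the $C^*$-algebra of a higher-rank graph as an Exel's crossed product}, J. Operator Theory \textbf{68} (2012), 101--130. Numbering refers to arXiv:0912.4635.

\bibitem{brv} N. Brownlowe, I. Raeburn and S. T. Vittadello, \emph{Exel's crossed product for non-unital $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 423--444.

\bibitem{clsv} T. M. Carlsen, N. S. Larsen, A. Sims and S. T. Vittadello, \emph{Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems}, Proc. London Math. Soc. \textbf{103} (2011), 563--600.

\bibitem{e} R. Exel, \emph{A new look at the crossed-product of a $C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1733--1750.

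\bibitem{er} R. Exel and D. Royer, \emph{The crossed product by a partial endomorphism}, Bull. Braz. Math. Soc. \textbf{38} (2007), 219--261.

\bibitem{fmy} C. Farthing, P. S. Muhly and T. Yeend, \emph{Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach}, Semigroup Forum \textbf{71} (2005), 159--187.

\bibitem{f} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{k} T. Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras I, fundamental results}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4287--4322.

\bibitem{kp} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{kw} B. K. Kwa\'sniewski, \emph{Exel's crossed product and crossed products by completely positive maps}, Houston J. Math. \textbf{43} (2017), 509--567.

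\bibitem{rsy} I. Raeburn, A. Sims and T. Yeend, \emph{The $C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct. Anal. \textbf{213} (2004), 206--240.

\bibitem{sy} A. Sims and T. Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\end{thebibliography}

\end{document}
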